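\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,indentfirst}

\newcommand{\w}{\wedge}
\newcommand{\p}{\partial}
\newcommand{\F}{{\mathbf F}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\g}{\mathfrak g}
\newcommand{\f}{\mathfrak f}
\newcommand{\s}{\mathfrak s}
\newcommand{\tor}{\mathfrak t}
\newcommand{\E}{{\cal E}}
\newcommand{\ov}{\overline}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CYB}{\operatorname{CYB}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\fin}{\ \rule{1.5mm}{2.5mm}\medskip}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}

\title{On the characterization of $r$-matrix induced\\ quadratic Poisson structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that recognizing the quadratic Poisson tensors induced by a classical $r$-matrix is exactly as hard as deciding whether an arbitrary polynomial system has a solution. Every semialgebraic set is an affine section of the set of real $r$-matrix induced tensors, and the closure of the complex set requires equations of exponential degree. For tensors with closed orbit, a Jordan decomposition gives a simple criterion: they are $r$-matrix induced if and only if they are diagonal over the algebraic closure.\\

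{\bf Key-words:} quadratic Poisson tensor, $r$-matrix, Jordan decomposition, pre-Lie algebra, universality

{\bf 2020 Mathematics Subject Classification:} 17B63, 17B38, 53D17, 68Q17
\end{abstract}

\section{Introduction}

A skew-symmetric solution $r\in gl(n)\w gl(n)$ of the classical Yang-Baxter equation becomes a quadratic Poisson tensor $Jr$ when matrices are read as linear vector fields. Tensors of this form are called {\it $r$-matrix induced}. Drinfeld's construction \cite{Dr} provides them with a star-product, and they are the basis of the known general methods in quadratic Poisson cohomology. Monnier \cite{Mo} treated the diagonal tensors. Masmoudi and Poncin \cite{MP} developed a technique for the {\it admissible} ones, which are built from commuting linear vector fields, and it was extended in \cite{AP} and \cite{AKMP}.

It is thus natural to ask which tensors are $r$-matrix induced. Bhaskara and Rama \cite{BR} asserted that all quadratic Poisson tensors are. Liu and Xu \cite{LX} found a gap in the argument and proved the assertion in dimension $2$. By a theorem of Dufour and Haraki \cite{DH}, it holds when the curl vector field has non-resonant eigenvalues. Manchon, Masmoudi and Roux \cite{MMR} disproved it in dimension $3$, by analyzing twenty equations in eighteen unknowns. A sufficient condition involving the stabilizer is given in \cite{AKMP}. The characterization itself is stated as an open problem in \cite{MP} and \cite{AKMP}.\\

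The purpose of this paper is to determine how far such a characterization can go. The answer has a positive and a negative part.

On the positive side, every $r$-matrix induced tensor splits as
$$\Lambda=\sum c_{ij}Y_i\w Y_j+\Lambda',$$
where the $Y_i$ are commuting semisimple symmetries of $\Lambda$ and $\Lambda'$ is nilpotent. The splitting is unique up to automorphisms of $\Lambda$. In particular, a tensor with closed $GL(n)$-orbit is $r$-matrix induced if and only if it is admissible with semisimple fields $Y_i$ (Theorem \ref{jordan}).

The negative part is our main result (Theorem \ref{univ}). To any polynomial system $f(p,u)=0$, with parameters $p$ and unknowns $u$, we attach quadratic Poisson tensors $\Lambda_p$, depending affinely on $p$, such that over any field of characteristic $0$
$$\Lambda_p\ \mbox{is $r$-matrix induced}\quad\Longleftrightarrow\quad f(p,u)=0\ \mbox{has a solution}\ u.$$
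The $\Lambda_p$ can be chosen Koszul-exact. Hence any criterion for being $r$-matrix induced is also a criterion for the solvability of all polynomial systems. The problem is NP-hard. Over $\R$ it is complete for the existential theory of the reals, and over $\Q$ it is equivalent to Hilbert's tenth problem for $\Q$. The difficulty persists for the modified Yang-Baxter equation and for limits of $r$-matrix induced tensors. For $n\ge 18$, the variety of these limits cannot be defined by equations of degree less than $2^{\lfloor (n-11)/7\rfloor}$ (Theorem \ref{closure}).

The method is the following. An $r$-matrix need not share the symmetries of the tensor it induces. However, if we add to a tensor the wedge product of two suitable symmetries, we may assume that the $r$-matrix is invariant under a whole torus. The idea of exploiting the resonances of such a torus goes back to \cite{DH}. For our tensors there are so few resonances that the leading part of the Yang-Baxter equation can be analyzed by hand, and it expresses the vanishing of a prescribed bilinear map.\\

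Sections \ref{sj} and \ref{sc} give two ways of forcing symmetry on an $r$-matrix. The tensors are constructed in Section \ref{st}, and their Yang-Baxter equation is studied in Section \ref{sy}. Section \ref{su} contains the main theorem, and Section \ref{sf} deals with the modified equation and with limits.

\section{Jordan decomposition}\label{sj}

Let $\F$ be a field of characteristic $0$, with algebraic closure $\ov\F$, and let $U$ be the space of linear functions on $\F^n$. We identify $\g=\operatorname{End}U$ with the Lie algebra of linear vector fields. The identity is then the Euler field $\E$. Setting $X\w Y=X\otimes Y-Y\otimes X$, we view $r\in\w^2\g$ as an operator on $U\otimes U$. The bracket $\{u,v\}$ of $Jr$ is the image of $r(u\otimes v)$ in $S^2U$.

An {\it $r$-matrix} is an element $r\in\w^2\g$ whose Schouten square $[r,r]$ vanishes. Up to a non-zero constant, this square is
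$$\CYB(r)=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]\in\w^3\g.$$
The {\it carrier} of $r$ is the image of $r^\sharp:\g^*\to\g$. The carrier of an $r$-matrix is a subalgebra, on which the inverse of $r$ is a non-degenerate $2$-cocycle \cite{Dr,MMR}.

We call $\rho\in\w^2\g$ {\it toral} if its carrier consists of commuting semisimple endomorphisms. We call a tensor {\it nilpotent} if $0$ lies in the Zariski closure of its $GL(n,\ov\F)$-orbit. Let $\rho$ be toral with carrier $\s$. If $P\in\w\g\otimes\ov\F$ has weight $\chi$ under $\s$, then
\begin{equation}\label{koszul}
[\rho,P]=\pm\rho^\sharp(\chi)\w P,\qquad\mbox{and}\quad\rho^\sharp(\chi)\neq0\ \mbox{ if }\ \chi\neq0 .
\end{equation}
So, for an $\s$-invariant $r'\in\w^2\g$, the sum $\rho+r'$ is an $r$-matrix if and only if $r'$ is.

\begin{prop}\label{exist}
Every $r$-matrix is a sum $\rho+r'$, where $\rho$ is toral and $r'$ is a nilpotent $r$-matrix invariant under the carrier of $\rho$. Moreover, $\rho$ lies in the closure of the orbit of $\rho+r'$.
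\end{prop}

\pf Let $r$ be an $r$-matrix. Consider the $\Z$-gradings of $U$ for which $r=\sum_{d\ge0}r_d$ and the carrier $\f$ of $r_0$ lies in degree $0$. The trivial grading is one of them. Choose one for which $r_0$ has minimal rank. Note that $r_0$ is an $r$-matrix.

Each graded piece of $U$ is an $\f$-module. Splitting a composition series in each piece, we get a second grading $\deg'$, compatible with the first, for which $\f$ lies in degrees $\ge0$. The projection $q$ of $\f$ to $\deg'=0$ is its action on the sum of the composition factors. For large $N$, the grading $N\deg+\deg'$ is again of the considered type, with degree $0$ term $(q\otimes q)r_0$. By minimality, the carrier of this term is all of $q(\f)$. We may thus assume that $U$ is a semisimple $\f$-module.

Then $\f$ is the direct sum of a semisimple algebra $\f'$ and a center made up of semisimple endomorphisms \cite[\S6, no.~5]{Bo}. The cocycle identity shows that these summands are orthogonal for the non-degenerate cocycle. By Whitehead's lemma, the cocycle reads $\kappa(X,[\cdot,\cdot])$ on $\f'$, where $\kappa$ is the Killing form. As $X$ lies in its kernel, we get $X=0$, hence $\f'=0$. So $\rho=r_0$ is toral, with carrier $\s=\f$.

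Assume that $r_1,\ldots,r_{d-1}$ are $\s$-invariant, and let $P$ be the sum of the components of $r_d$ of non-zero weight. The degree $d$ part of $[r,r]=0$ gives $[\rho,P]=0$. Exterior multiplication by a non-zero vector is exact, so (\ref{koszul}) shows that $P=[X,\rho]$ for some $X$ of degree $d$. This equation is linear, so $X$ can be chosen over $\F$. Conjugation by $\exp(-X)$ keeps $r_0,\ldots,r_{d-1}$ and replaces $r_d$ by $r_d-P$. After finitely many steps all the $r_d$ are $\s$-invariant. The one-parameter group of the grading fixes $\rho$ and contracts $r'=\sum_{d>0}r_d$ to $0$. It remains to conjugate back.\fin

A {\it Jordan decomposition} of a quadratic Poisson tensor $\Lambda$ is an expression $\Lambda=J\rho+\Lambda'$, where $\rho$ is toral, the carrier of $\rho$ preserves $\Lambda$, and $\Lambda'$ is nilpotent. This is more restrictive than the decomposition available in any representation of a reductive group \cite{GV}, and it need not exist.

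\begin{prop}\label{unique}
If $\rho$ and $\tilde\rho$ come from two Jordan decompositions of $\Lambda$, some element of $GL(n,\F)$ fixes $\Lambda$ and maps $\rho$ to $\tilde\rho$.
\end{prop}

\pf We first work over $\ov\F$. Let $G$ be the identity component of the isotropy group of $\Lambda$, and let $T$ be a maximal torus of $G$ whose Lie algebra contains the carrier of $\rho$. Write $U=\bigoplus U_\chi$ for the weight decomposition. For a quadratic bivector $\Pi$ and two weights $\chi\neq\chi'$, let $\tau_{\chi\chi'}(\Pi)$ be the trace of
$$U_\chi\otimes U_{\chi'}\longrightarrow S^2U\longrightarrow U_\chi U_{\chi'}\simeq U_\chi\otimes U_{\chi'},$$
where the first arrow is the bracket of $\Pi$ and the second is the projection. This linear form is invariant under the centralizer $\prod GL(U_\chi)$ of $T$.

By Kempf's theorem \cite[\S3]{Ke}, a nilpotent vector fixed by a torus is contracted to $0$ by a one-parameter group that commutes with this torus. Hence $\tau_{\chi\chi'}(\Lambda')=0$, that is,
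\begin{equation}\label{tau}
\tau_{\chi\chi'}(\Lambda)=\dim U_\chi\,\dim U_{\chi'}\;\rho(\chi,\chi').
\end{equation}
The weights span the dual of $\operatorname{Lie}T$, so $\rho$ is determined by $\Lambda$ and $T$. Maximal tori being conjugate, we get $\tilde\rho\in G\rho$. We also see that the normalizer of $T$ in $G$ fixes $\rho$.

Write $G=G_uL$, with $G_u$ the unipotent radical and $L\supset T$ a Levi subgroup. Let $\theta$ be a root of $L$. The associated reflection fixes $\rho$, so it changes the sign of $\rho^\sharp(\theta)$. It also fixes $\rho^\sharp(\theta)$, since $\rho(\theta,\theta)=0$. Thus $\rho^\sharp(\theta)=0$, and all roots vanish on the carrier of $\rho$. So $L$ fixes $\rho$, and $\tilde\rho\in G_u\rho$.

The group $G_u$ is defined over $\F$. Its elements that map $\rho$ to $\tilde\rho$ form a torsor under a unipotent $\F$-group. In characteristic $0$ such a torsor has an $\F$-point \cite[III.2.1]{Se}.\fin

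\begin{theo}\label{jordan}
Let $\Lambda$ be a quadratic Poisson tensor.

\noindent (i) If $\Lambda$ is $r$-matrix induced, it has a Jordan decomposition.

\noindent (ii) Let $\Lambda=J\rho+\Lambda'$ be any Jordan decomposition. Then $\Lambda$ is $r$-matrix induced if and only if $\Lambda'$ is induced by an $r$-matrix that is invariant under the carrier of $\rho$.

\noindent (iii) If the $GL(n,\ov\F)$-orbit of $\Lambda$ is closed, then $\Lambda$ is $r$-matrix induced if and only if $\Lambda=J\rho$ with $\rho$ toral. This holds if and only if $\Lambda=\sum c_{ij}x_ix_j\p_i\w\p_j$ in some linear coordinates over $\ov\F$.
\end{theo}

\pf (i) Apply $J$ to Proposition \ref{exist}.

(ii) The condition is sufficient by (\ref{koszul}). Conversely, let $\Lambda=Jr$ and write $r=\tilde\rho+r'$ as in Proposition \ref{exist}. By Proposition \ref{unique}, we can conjugate $r$, without changing $\Lambda$, so that $\tilde\rho=\rho$.

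(iii) If $\Lambda=Jr$, the tensor $J\rho$ of Proposition \ref{exist} lies in the orbit of $\Lambda$, so $\Lambda$ is diagonal over $\ov\F$. Suppose next that $\Lambda$ is diagonal over $\ov\F$. A maximal torus $T$ of its isotropy group can be chosen defined over $\F$. By conjugacy of maximal tori, $\Lambda=J\rho$ with $\rho\in\w^2\operatorname{Lie}T$. This $\rho$ is unique by (\ref{tau}), hence defined over $\F$. Finally, a toral $\rho$ is an $r$-matrix.\fin

\noindent{\bf Remark.} We recover the counterexample $\Lambda=(x_1^2+x_2x_3)\p_2\w\p_3$ of \cite{MMR}. The fields $\E$ and $x_2\p_2-x_3\p_3$ generate a maximal torus of its isotropy group, and the weights of the coordinates satisfy $\chi_2+\chi_3=2\chi_1$. A Jordan decomposition would give $\rho(\chi_2,\chi_1)=0$ and $\rho(\chi_2,\chi_3)=1$ by (\ref{tau}), whereas $\rho(\chi_2,\chi_3)=2\rho(\chi_2,\chi_1)$.

\section{Curl vector field}\label{sc}

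The curl $K(\Lambda)$ maps a function $u$ to the divergence of $\{u,\cdot\}$. For $n\ge3$, the tensor $\Lambda$ is Koszul-exact if and only if $K(\Lambda)=0$. For linear vector fields,
\begin{equation}\label{curl}
K(X\w Y)=\tr(Y)X-\tr(X)Y-[X,Y].
\end{equation}
We call $r\in\w^2\g$ a {\it generalized $r$-matrix} if $[r,r]$ is $\g$-invariant. This covers both the classical and the modified Yang-Baxter equation.

The next fact is close to known properties of the modular class of an $r$-matrix \cite{KY}, and it has an analogue for Hecke symmetries \cite{Sk}.

\begin{prop}\label{mod}
Any generalized $r$-matrix $r$ is invariant under $K(Jr)$.
\end{prop}

\pf Write $r=\sum a_i\otimes b_i$, $t=\sum\tr(b_i)a_i$, and $c=\sum[a_i,b_i]$. By (\ref{curl}), we have $K(Jr)=t-c/2$. Consider
$$\CYB(r)=\sum_{i,j}\big([a_i,a_j]\otimes b_i\otimes b_j+a_i\otimes[b_i,a_j]\otimes b_j+a_i\otimes a_j\otimes[b_i,b_j]\big).$$
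Taking the trace of the third factor gives $-[t,r]$. Taking the bracket of the first two factors gives
$$\sum_j[c,a_j]\otimes b_j+\sum_{i,j}[a_i,a_j]\otimes[b_i,b_j].$$
The last sum is symmetric, so the skew-symmetric part of this tensor is $\frac12[c,r]$. These operations are equivariant. Hence $[t,r]$ and $[c,r]$ are $\g$-invariant elements of $\w^2\g$. They vanish, since the invariants of $\g\otimes\g$ are symmetric.\fin

\section{Fundamental tensors}\label{st}

Fix finite-dimensional spaces $A,C,N$, non-zero linear forms $\xi\in A^*$, $\eta\in C^*$, and a bilinear map
$$\beta:A\times C\to N.$$
Let $\ov A$ and $\ov C$ be copies of $A$ and $C$, with isomorphisms $a\mapsto\ov a$ and $c\mapsto\ov c$. With seven further basis vectors $m,w,w',z_1,\ldots,z_4$, set
$$M=\F m\oplus\ov A\oplus\ov C\oplus N\oplus\F w\oplus\F w',\qquad B=A\oplus C\oplus M,$$
$$Z=\F z_1\oplus\ldots\oplus\F z_4,\qquad U=B\oplus Z.$$
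Thus
\begin{equation}\label{dim}
n=2\dim A+2\dim C+\dim N+7.
\end{equation}
Let $\Pi_\beta$ be the quadratic bivector whose only non-zero brackets between summands are, up to skew-symmetry,
\begin{equation}\label{br}
\begin{array}{lll}
\{a,m\}=z_1\ov a,&\quad\{a,\ov c\}=z_1\beta(a,c),&\quad\{a,\ov{a'}\}=\xi(a)\xi(a')z_3w,\\[1mm]
\{c,m\}=z_2\ov c,&\quad\{c,\ov a\}=z_2\beta(a,c),&\quad\{c,\ov{c'}\}=\eta(c)\eta(c')z_4w'.
\end{array}
\end{equation}
It is a Poisson tensor. Indeed, the $z_j$ are Casimir functions, the bracket vanishes on $A\oplus C$ and on $M$, and $A\oplus C$ acts on $\F[z]\otimes M$ by commuting operators. The last point needs checking only on $m$. There we have
$$\{a,\{c,m\}\}=z_1z_2\beta(a,c)=\{c,\{a,m\}\},$$
while $\{a,\{a',m\}\}$ and $\{c,\{c',m\}\}$ are symmetric.

Let $\tor\subset\g$ be the $7$-dimensional abelian algebra, with coordinates $\alpha$, $\gamma$, $\mu$, $\zeta_1,\ldots,\zeta_4$, that acts with weight $\zeta_j$ on $z_j$ and with the following weights on $B$:
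$$\begin{array}{c|l@{\qquad}c|l}
A&\alpha&C&\gamma\\
m&\mu&N&\mu+\alpha+\gamma-\zeta_1-\zeta_2\\
\ov A&\mu+\alpha-\zeta_1&\ov C&\mu+\gamma-\zeta_2\\
w&\mu+2\alpha-\zeta_1-\zeta_3&w'&\mu+2\gamma-\zeta_2-\zeta_4
\end{array}$$
It preserves $\Pi_\beta$ and contains $\E=(1,\ldots,1)$. Set $H=(1,10,\ldots,10^6)\in\tor$. The weights of $\tor$ on $\g\otimes\g$ have integer coefficients between $-4$ and $4$. Hence {\it an $H$-invariant element of $\w^2\g$ is $\tor$-invariant}.

Let $H'=(1,0,\ldots,0)\in\tor$, and define two toral elements
$$\rho_0=\big(nH-\tr(H)\E\big)\w\big(nH'-\tr(H')\E\big),\qquad\rho_1=\E\w H.$$
Since $\E$ acts trivially on $\g$, invariance under either carrier implies invariance under $H$. The {\it fundamental tensors} are the quadratic Poisson tensors
\begin{equation}\label{fund}
\Lambda^\epsilon_\beta=J\rho_\epsilon+\Pi_\beta,\qquad\epsilon\in\{0,1\}.
\end{equation}

From now on we grade $U$ by placing $B$ in degree $0$ and $Z$ in degree $1$. Then $\rho_\epsilon$ has degree $0$ and $\Pi_\beta$ has degree $1$. In particular $\Pi_\beta$ is nilpotent, and (\ref{fund}) is a Jordan decomposition. The curl of $\Pi_\beta$ is a $\tor$-invariant map $B\to Z$, so it vanishes. Therefore
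\begin{equation}\label{curls}
K(\Lambda^0_\beta)=0,\qquad K(\Lambda^1_\beta)=\tr(H)\E-nH.
\end{equation}

\section{Simplified Yang-Baxter equation}\label{sy}

Four bilinear products $\circ_1,\ldots,\circ_4$ on $B$ define an element $r_\circ\in\w^2\g$ of degree $1$ by
\begin{equation}\label{rcirc}
r_\circ(u\otimes v)=\sum_j\big(z_j\otimes(u\circ_jv)-(v\circ_ju)\otimes z_j\big)\qquad(u,v\in B),
\end{equation}
with $r_\circ=0$ on tensors that have a factor in $Z$. The bracket of $Jr_\circ$ is
$$\{u,v\}=\sum_jz_j[u,v]_j,\qquad\mbox{where}\quad[u,v]_j=u\circ_jv-v\circ_ju.$$
We call the products {\it resonant} if their only non-zero components are the following ones, with the two arguments in either order:
$$\begin{array}{lll}
\circ_1:A\times\F m\to\ov A,&\quad\circ_1:A\times\ov C\to N,&\quad\circ_3:A\times\ov A\to\F w,\\[1mm]
\circ_2:C\times\F m\to\ov C,&\quad\circ_2:C\times\ov A\to N,&\quad\circ_4:C\times\ov C\to\F w'.
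\end{array}$$

\begin{prop}\label{top}
Let $r$ be an $H$-invariant generalized $r$-matrix. Its component of degree $1$ is an $r$-matrix of the form $r_\circ$, with resonant products.
\end{prop}

\pf We know that $r$ is $\tor$-invariant. The sum of the coefficients of $\alpha,\gamma,\mu$ is positive on the weights of $B$ and zero on those of $Z$. So the image under $r$ of a tensor with a factor in $B$ has no component in $Z\otimes Z$. It follows that $r$ has no component of degree $\ge2$, and that its component $r_1$ of degree $1$ has the form (\ref{rcirc}). Being invariant, $[r,r]$ has degree $0$. Its component of degree $2$ is $[r_1,r_1]$, which thus vanishes.

If $u,v$ are weight vectors and $u\circ_jv\neq0$, then
$${\rm wt}(u)+{\rm wt}(v)=\zeta_j+{\rm wt}(u\circ_jv).$$
The coefficient of $\mu$ shows that $u$ and $v$ are not both in $M$. If both were in $A\oplus C$, their product would be too, which the coefficient of $\zeta_j$ forbids. So one argument lies in $A$ or $C$, while the other argument and the product lie in $M$ and have weights that differ by $\alpha-\zeta_j$ or $\gamma-\zeta_j$. The table leaves exactly the six listed cases.\fin

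\begin{prop}\label{prelie}
The element $r_\circ$ is an $r$-matrix if and only if all the expressions
$$T_{ij}(u,v,t)=u\circ_i(v\circ_jt)-(u\circ_iv)\circ_jt-v\circ_j(u\circ_it)+(v\circ_ju)\circ_it$$
vanish, for $u,v,t\in B$ and $1\le i\le j\le4$.
\end{prop}

\pf The operator $\CYB(r_\circ)$ kills the tensors with a factor in $Z$. It maps $B^{\otimes3}$ to the sum of the three permutations of $Z\otimes Z\otimes B$. By skew-symmetry, it vanishes if and only if its component in $Z\otimes Z\otimes B$ does. On $u\otimes v\otimes t$, the coefficients of $z_i\otimes z_j$ in the three commutators are
$$(v\circ_ju)\circ_it,\qquad-(u\circ_iv)\circ_jt,\qquad u\circ_i(v\circ_jt)-v\circ_j(u\circ_it).$$
Finally, $T_{ji}(v,u,t)=-T_{ij}(u,v,t)$.\fin

\noindent{\bf Remark.} The identities $T_{ij}=0$ define the multiple, or matching, pre-Lie algebras of \cite{Fo,ZGG}. For a single product, their link with the Yang-Baxter equation is classical, see \cite{Ba}.\\

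Consider resonant products for which $a\mapsto[a,m]_1$ and $c\mapsto[c,m]_2$ are isomorphisms onto $\ov A$ and $\ov C$. In the formulary and in Proposition \ref{nec}, bars denote these isomorphisms. If $Jr_\circ=\Pi_\beta$, this agrees with the earlier notation. Define $\varphi\in\operatorname{End}A$ and $\psi\in\operatorname{End}C$ by
\begin{equation}\label{phi}
\begin{array}{ll}
m\circ_1a=-\ov{\varphi a},&\qquad a\circ_1m=\ov{a-\varphi a},\\[1mm]
m\circ_2c=-\ov{\psi c},&\qquad c\circ_2m=\ov{c-\psi c}.
\end{array}
\end{equation}
In a non-zero double product, the inner product is one of (\ref{phi}). It is followed by $\circ_2$ or $\circ_3$ if it lies in $\ov A$, and by $\circ_1$ or $\circ_4$ if it lies in $\ov C$. So the following list contains all the $T_{ij}$, $i\le j$, that can be non-zero.

\begin{center}{\bf Formulary}\end{center}
\begin{align}
T_{12}(m,a,c)&=\ov{\varphi a}\circ_2c,\tag{F1}\\
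T_{12}(c,m,a)&=-\,\ov{\psi c}\circ_1a,\tag{F2}\\
T_{12}(m,c,a)&=c\circ_2\ov{\varphi a}+\ov{c-\psi c}\circ_1a,\tag{F3}\\
T_{12}(a,m,c)&=-\,a\circ_1\ov{\psi c}-\ov{a-\varphi a}\circ_2c,\tag{F4}\\
T_{12}(a,c,m)&=a\circ_1\ov{c-\psi c}-c\circ_2\ov{a-\varphi a},\tag{F5}\\
T_{13}(a,m,a')&=-\,\ov{a-\varphi a}\circ_3a',\tag{F6}\\
T_{13}(a,a',m)&=-\,a'\circ_3\ov{a-\varphi a},\tag{F7}\\
T_{13}(m,a,a')&=\ov{\varphi a}\circ_3a'+a\circ_3\ov{\varphi a'}.\tag{F8}
\end{align}
The three values of $T_{24}$ follow from (F6)--(F8) on replacing $a,a',\varphi,\circ_3$ by $c,c',\psi,\circ_4$.

\begin{prop}\label{nec}
In this situation, if $r_\circ$ is an $r$-matrix, then for all $a,a'\in A$ and $c,c'\in C$,
$$[\psi c,\ov{\varphi a}]_2=0,\qquad[a',\ov{a-\varphi a}]_3=0,\qquad[c',\ov{c-\psi c}]_4=0.$$
\end{prop}

\pf The vanishing of (F1), (F2), and (F3) gives
$$[c,\ov{\varphi a}]_2=c\circ_2\ov{\varphi a}=-\,\ov c\circ_1a.$$
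Replace $c$ by $\psi c$ and use (F2) again to get the first identity. The second is the difference of (F6) and (F7), and the third follows in the same way from $T_{24}$.\fin

\begin{prop}\label{key}
The tensor $\Pi_\beta$ is induced by an $r$-matrix $r_\circ$ with resonant products if and only if there are $x\in A$ and $y\in C$ such that
\begin{equation}\label{sys}
\xi(x)=\eta(y)=1,\qquad\beta(x,y)=0.
\end{equation}
\end{prop}

\pf If $Jr_\circ=\Pi_\beta$, the identities of Proposition \ref{nec} read
$$\beta(\varphi a,\psi c)=0,\qquad\xi\varphi=\xi,\qquad\eta\psi=\eta.$$
So $x=\varphi a$ and $y=\psi c$ solve (\ref{sys}) whenever $\xi(a)=\eta(c)=1$.

Conversely, given a solution, set $\varphi a=\xi(a)x$ and $\psi c=\eta(c)y$. These maps satisfy the three identities just displayed. Define resonant products by (\ref{phi}) and
$$\begin{array}{ll}
\ov c\circ_1a=-\beta(\varphi a,c),&\qquad a\circ_1\ov c=\beta(a-\varphi a,c),\\[1mm]
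\ov a\circ_2c=-\beta(a,\psi c),&\qquad c\circ_2\ov a=\beta(a,c-\psi c),
\end{array}$$
$$a\circ_3\ov{a'}=-\,\ov{a'}\circ_3a=\tfrac12\xi(a)\xi(a')w,\qquad
c\circ_4\ov{c'}=-\,\ov{c'}\circ_4c=\tfrac12\eta(c)\eta(c')w'.$$
Their commutators reproduce (\ref{br}). Expressions (F1) and (F2) equal $\mp\beta(\varphi a,\psi c)$, hence vanish. In (F3), (F4), and (F5) the two terms cancel; up to sign they are
$$\beta(\varphi a,c-\psi c),\qquad\beta(a-\varphi a,\psi c),\qquad\beta(a-\varphi a,c-\psi c),$$
respectively. Expressions (F6)--(F8) vanish because $\xi\varphi=\xi$, and $T_{24}$ vanishes because $\eta\psi=\eta$. Proposition \ref{prelie} concludes the proof.\fin

\section{Universality}\label{su}

\begin{prop}\label{crit}
For $\epsilon\in\{0,1\}$, the tensor $\Lambda^\epsilon_\beta$ is $r$-matrix induced over $\F$ if and only if (\ref{sys}) has a solution over $\F$.
\end{prop}

\pf Assume that $\Lambda^\epsilon_\beta$ is $r$-matrix induced. Theorem \ref{jordan}(ii), applied to (\ref{fund}), shows that $\Pi_\beta$ is induced by an $H$-invariant $r$-matrix. Its component of degree $1$ also induces $\Pi_\beta$, and Propositions \ref{top} and \ref{key} give a solution of (\ref{sys}).

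Conversely, the $r$-matrix $r_\circ$ of Proposition \ref{key} is $\tor$-invariant. Hence $\rho_\epsilon+r_\circ$ is an $r$-matrix, and it induces $\Lambda^\epsilon_\beta$.\fin

\begin{theo}\label{univ}
Let $f_1,\ldots,f_s\in\F[p_1,\ldots,p_l,u_1,\ldots,u_k]$. There are an integer $n$ and an injective affine map $p\mapsto\Lambda_p$, defined over $\F$, from affine $l$-space to the Koszul-exact quadratic Poisson tensors in dimension $n$, with the following property. For every extension $\F'$ of $\F$ and every $p\in\F'^{\,l}$, the tensor $\Lambda_p$ is $r$-matrix induced over $\F'$ if and only if the system
$$f_1(p,u)=\ldots=f_s(p,u)=0$$
has a solution $u\in\F'^{\,k}$. If $\F=\Q$, the map can be computed from the $f_i$ in polynomial time.
\end{theo}

\pf Rename the $p_i$ and $u_i$ as $x_1,\ldots,x_{l+k}$. Compute the monomials of the $f_i$ by successive multiplications, using repeated squaring for powers. Introduce a new unknown and its defining equation for each multiplication. This gives an equivalent system of equations $q_j(x_1,\ldots,x_e)=0$ of degree at most $2$.

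Take $A=C=\F^{e+1}$, with coordinates indexed by $0,\ldots,e$, and set $\xi(x)=x_0$, $\eta(y)=y_0$. Choose bilinear forms $b_j$ such that $b_j(x,x)=q_j(x_1,\ldots,x_e)$ when $x_0=1$. Let $\beta_p$ be the bilinear map with components
$$x_0y_i-x_iy_0\quad(1\le i\le e),\qquad b_j(x,y),\qquad(x_i-p_ix_0)y_0\quad(1\le i\le l).$$
For this map, (\ref{sys}) says that $x_0=1$, that $y=x$, that all the $q_j$ vanish, and that $x_i=p_i$ for $i\le l$. Set $\Lambda_p=\Lambda^0_{\beta_p}$. The map $p\mapsto\Lambda_p$ is affine and injective, and $\Lambda_p$ is Koszul-exact by (\ref{curls}). Proposition \ref{crit}, applied over $\F'$, gives the equivalence. All the steps take polynomial time.\fin

\begin{cor}
Every semialgebraic subset of $\R^l$ (resp. constructible subset of $\C^l$) is affinely isomorphic to the set of $r$-matrix induced members of an affine space of real (resp. complex) quadratic Poisson tensors.
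\end{cor}

\pf These subsets are exactly the projections of algebraic sets.\fin

\begin{cor}
The following problems reduce to each other in polynomial time:

\noindent (i) decide whether a quadratic Poisson tensor with rational coefficients is $r$-matrix induced over $\F$;

\noindent (ii) decide whether a polynomial system with rational coefficients has a solution over $\F$.

In particular, (i) is NP-hard for every $\F$. It is complete for the existential theory of the reals if $\F=\R$, and equivalent to Hilbert's tenth problem over $\Q$ if $\F=\Q$.
\end{cor}

\pf Theorem \ref{univ}, with $l=0$, reduces (ii) to (i). Conversely, the equations $Jr=\Lambda$, $\CYB(r)=0$ form a system of polynomial size. Problem (ii) contains the NP-complete partition problem, written as $u_i^2=1$, $\sum k_iu_i=0$ with given integers $k_i$.\fin

\noindent{\bf Remark.} The property thus depends on the ground field. Take $A=C=N=\Q(i)$, let $\beta$ be the multiplication, and let $\xi=\eta$ be the real part. Then (\ref{sys}) amounts to $u^2=-1$. We obtain a real tensor in dimension $17$ that is induced by a complex $r$-matrix but by no real one. Likewise, $(u^2-13)(u^2-17)(u^2-221)$ yields a rational tensor that is $r$-matrix induced over every completion of $\Q$, but not over $\Q$.

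\section{Further results}\label{sf}

One might expect a simpler answer for a larger class of tensors. Nothing is gained by letting an arbitrary Lie algebra act through formal vector fields that vanish at the origin, since taking linear parts brings us back to $\g$. We now examine generalized $r$-matrices and limits.

\begin{prop}\label{gen}
(i) If $\Lambda^1_\beta$ is induced by a generalized $r$-matrix, then (\ref{sys}) has a solution.

\noindent (ii) Let $\F=\C$. If $\Lambda^1_\beta$ is a limit of tensors induced by generalized $r$-matrices, then $\beta(x,y)=0$ for some $x\neq0$ and $y\neq0$.
\end{prop}

\pf (i) By Proposition \ref{mod} and (\ref{curls}), the generalized $r$-matrix is $H$-invariant. Its component of degree $1$ induces $\Pi_\beta$. Apply Propositions \ref{top} and \ref{key}.

(ii) Let $Jr_\nu\to\Lambda^1_\beta$; the $r_\nu$ may be unbounded. By Proposition \ref{mod}, $r_\nu$ is invariant under
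$$H_\nu=\tfrac1n\big(\tr(H)\E-K(Jr_\nu)\big),$$
and $H_\nu\to H$. For each eigenvalue $h$ of $H$, let $P_h$ and $P_{h,\nu}$ be the spectral projectors of $H$ and $H_\nu$ for the open disc of center $h$ and radius $1/4$. The maps $\sum_hP_hP_{h,\nu}$ tend to the identity. After conjugating by them, we may assume that $H_\nu$ commutes with $H$ and that the eigenvalues of $H_\nu-H$ have modulus less than $1/4$.

On $\g\otimes\g$, the eigenvalues of $H_\nu-H$ then have modulus less than $1$, while $H$ is diagonalizable with integer eigenvalues. So $r_\nu$ is $H$-invariant. By Proposition \ref{top}, its component of degree $1$ is an $r$-matrix with resonant products. Their commutators $[\cdot,\cdot]^\nu_j$ are coefficients of $Jr_\nu$, so they converge to those of $\Pi_\beta$.

For large $\nu$, Proposition \ref{nec} therefore applies, and $[\cdot,\cdot]^\nu_3$ and $[\cdot,\cdot]^\nu_4$ are non-zero. Its last two identities force $\varphi_\nu\neq0$ and $\psi_\nu\neq0$. Choose unit vectors $x_\nu$ and $y_\nu$ in the images of these maps. The first identity reads
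$$[y_\nu,[x_\nu,m]^\nu_1]^\nu_2=0.$$
Any limit point $(x,y)$ satisfies $\beta(x,y)=0$.\fin

By (i), Theorem \ref{univ} also holds for generalized $r$-matrices, if we use $\Lambda^1_{\beta_p}$ and drop Koszul-exactness.

Let ${\cal R}_n$ be the set of $r$-matrix induced tensors on $\C^n$. It is constructible, so its closure $\ov{\cal R}_n$ is the same in the usual and in the Zariski topology.

\begin{theo}\label{closure}
(i) Every complex affine algebraic set is affinely isomorphic to the intersection of some $\ov{\cal R}_n$ with an affine space of quadratic Poisson tensors.

\noindent (ii) Deciding whether a rational quadratic Poisson tensor lies in $\ov{\cal R}_n$, with $n$ part of the input, is NP-hard.

\noindent (iii) Let $n\ge18$. Any system of polynomial equations that defines $\ov{\cal R}_n$ as a subset of the quadratic Poisson tensors contains an equation of degree at least $2^{\lfloor(n-11)/7\rfloor}$.
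\end{theo}

\pf Suppose that (\ref{sys}) is solvable as soon as $\beta$ has a zero with $x\neq0$ and $y\neq0$. Propositions \ref{crit} and \ref{gen} then give
$$\Lambda^1_\beta\in\ov{\cal R}_n\quad\Longleftrightarrow\quad\Lambda^1_\beta\in{\cal R}_n\quad\Longleftrightarrow\quad\mbox{(\ref{sys}) is solvable}.$$
Both families below have this property.

(i) Let the set be given by polynomials $f_j=\sum_If_{j,I}\,p^I$ of degree at most $d$, where $d\ge1$. Let $A$ have coordinates $x_I$, $|I|\le d$, and take $C=\C$, $\xi(x)=x_0$, $\eta(y)=y$. Denoting the unit multi-indices by $1_i$, let $\beta_p$ have components
$$(x_{I+1_i}-p_ix_I)\,y\quad(|I|<d),\qquad\sum_If_{j,I}\,x_I\,y.$$
A zero with $x,y\neq0$ satisfies $x_I=p^Ix_0$, so $x_0\neq0$. It exists if and only if all the $f_j(p)$ vanish.

(ii) Let $l\ge1$, and let $A=C$ be the space of polynomials $x=\sum_{i=0}^lx_it^i$, with $\xi(x)=x_0$ and $\eta(y)=y_0$. As components of $\beta_p$, take the $2l-1$ coefficients of the Wronskian $x'y-xy'$, together with
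$$x_iy_i-x_0y_0\quad(1\le i\le l),\qquad y_0\sum_{i=0}^lp_ix_i.$$
At a zero with $x,y\neq0$, the polynomials $x$ and $y$ are proportional, and $x_i=\pm x_0\neq0$. Hence $\Lambda^1_{\beta_p}\in\ov{\cal R}_n$ if and only if
$$p_0\pm p_1\pm\ldots\pm p_l=0$$
for some choice of signs. This is the partition problem.

(iii) Take $l=\lfloor(n-11)/7\rfloor$. In the preceding family $\dim N=3l$, so the dimension (\ref{dim}) is $7l+11$. We add zero components to $\beta_p$ to reach dimension $n$. Fix $p_i=2^i$ for $1\le i\le l$ and let $p_0$ vary. This is a line of quadratic Poisson tensors that meets $\ov{\cal R}_n$ in exactly $2^l$ points. One of the defining equations does not vanish identically on the line, and it has at least $2^l$ zeros there.\fin

\noindent{\bf Remark.} In each fixed dimension, quantifier elimination describes the $r$-matrix induced tensors over $\R$ or $\C$ by finitely many polynomial conditions. Theorems \ref{univ} and \ref{closure} bound from below the complexity of such descriptions as the dimension grows. They do not cover the narrower question of recognizing admissible tensors. Nor do they cover the problem restricted to nilpotent tensors, since our construction needs a non-zero toral part.

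\end{document}
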